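\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{keytheorem}{Theorem 3.1}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Int}{\operatorname{Int}}

\title[Wave surgery and Goeritz groups]
{Wave surgery and the Goeritz groups of bridge decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Iguchi and Koda that the Goeritz group of a bridge decomposition is finite when the distance is at least $6$, or at least $5$ for a bridge sphere. Surgery on meridian disks and the pigeonhole principle take the place of sweep-outs and hyperbolization.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Heegaard splitting} $M=V^+\cup_\Sigma V^-$ presents a closed orientable $3$-manifold as a union of two handlebodies. Hempel \cite{Hem01} measured its complexity by the \emph{distance}, in the curve graph of $\Sigma$, from the meridians of $V^+$ to those of $V^-$. If $\Sigma$ has genus $g$ and a link $L$ meets each handlebody in $n$ trivial arcs, we obtain a \emph{bridge decomposition} of $L$, more precisely a \emph{$(g,n)$-decomposition} $(M,L;\Sigma)$. Its distance is measured on the punctured surface $\Sigma-L$. Bachman--Schleimer \cite{BS05} showed that a large distance excludes essential surfaces of small complexity from a knot complement.

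A large distance also restricts the symmetries of the decomposition, whose isotopy classes form its \emph{Goeritz group}. For Heegaard splittings, Namazi \cite{Nam07} proved that this group is finite when the distance is large enough, and Johnson \cite{Joh10} proved that distance $4$ suffices. For bridge spheres, Hirose--Iguchi--Kin--Koda \cite{HIKK22} obtained finiteness above distance $3796$. The purpose of this paper is to give a simpler proof of the following improvement.

\begin{theorem}[Iguchi--Koda \cite{IK21}]\label{thm:main}
Let $(M,L;\Sigma)$ be a $(g,n)$-decomposition, where $g\ge 0$, $n>0$ and $(g,n)\ne(0,1),(0,2),(1,1)$. Its Goeritz group $\mathcal G(M,L;\Sigma)$ is finite if its distance is at least $6$. When $g=0$, so that $M=S^3$ and $n\ge3$, distance at least $5$ suffices.
\end{theorem}

The proof in \cite{IK21} follows a one-parameter family of Rubinstein--Scharlemann graphics to embed the Goeritz group in the mapping class group of $(M,L)$. The latter group is finite because $M-L$ is hyperbolic. We use neither step, and we do not recover the embedding. Instead we show that, at high distance, any two diagrams of bounded complexity have bounded intersection with each other.

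\begin{keytheorem}
Let $K\ge1$ and $N=K(200^{2K}+1)$. Let $a^+,b^+$ be meridians of $V^+$ and $a^-,b^-$ meridians of $V^-$, with $i(a^+,a^-)\le K$ and $i(b^+,b^-)\le K$. If one of $a^+,a^-$ has intersection number greater than $N$ with one of $b^+,b^-$, then the distance of $(M,L;\Sigma)$ is at most $5$, and it is at most $4$ if $g=0$.
\end{keytheorem}

\noindent
Theorem~\ref{thm:main} follows by taking $b^\pm$ to be the images of $a^\pm$ under an element of the Goeritz group. To prove Theorem~\ref{thm:key}, we choose an arc $\alpha$ that misses $a^+\cup a^-$ and crosses $b^+\cup b^-$ many times. Surgery carries $a^\pm$ to $b^\pm$ through meridians, which pick up arcs of $b^\pm$ that leave $\alpha$ and return to it. We stop when these arcs carry two or three independent homology classes. Since $H_1(\Sigma-L)$ has dimension at least five, there is still room for disjoint curves, and these form a short path in the curve graph.

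The surgery is the nested curve replacement of Masur--Minsky \cite{MM04}, adapted to trivial tangles by Ichihara--Ma \cite{IM17}. Stopping a surgery sequence when it first meets a given arc a few times is an idea from the slim triangle arguments of Hensel--Przytycki--Webb \cite{HPW15} and Przytycki--Sisto \cite{PS17}. Finiteness of a set of diagrams appears in Lustig--Moriah \cite{LM04}, under the double rectangle condition, and is applied to Goeritz groups in Koda--Takao \cite{KT24}. For splittings without a link, a preprint of Zou \cite{Zou23} proposes another approach by curves, aimed at distance $3$. It rests on the Nielsen--Thurston classification and on invariant laminations, which are not needed here.

Section~\ref{sec:prelim} fixes notation and collects elementary facts about the bridge surface. Section~\ref{sec:waves} describes return arcs and the surgery. Theorem~\ref{thm:key} is proved in Section~\ref{sec:bounds}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

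\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,L;\Sigma)$ is a $(g,n)$-decomposition with $(g,n)$ as in Theorem~\ref{thm:main}. Homology has rational coefficients.

\subsection{Bridge decompositions and distances}

The surface $\Sigma$ splits $M$ into handlebodies $V^+$ and $V^-$. The $n$ arcs of $V^\pm\cap L$ are parallel into $\Sigma$ along disjoint \emph{bridge disks}. We call the $2n$ points of $\Sigma\cap L$ \emph{punctures} and put $\Sigma_L=\Sigma-L$. The restriction on $(g,n)$ says precisely that
\begin{equation}\label{eq:five}
\dim H_1(\Sigma_L)=2g+2n-1\ge5 .
\end{equation}

A \emph{curve} is a simple closed curve in $\Sigma_L$. It is \emph{essential} if it bounds no disk in $\Sigma$ with at most one puncture. The vertices of the \emph{curve graph} are the isotopy classes of essential curves, and two are adjacent if they have disjoint representatives. We write $i(\cdot,\cdot)$ for the geometric intersection number.

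\begin{definition}
A \emph{meridian} of $V^\pm$ is an essential curve that bounds a disk in $V^\pm-L$. The \emph{distance} $d(M,L;\Sigma)$ is the distance in the curve graph between the sets of meridians of $V^+$ and of $V^-$. We write $d^\pm(c)$ for the distance from a vertex $c$ to the set of meridians of $V^\pm$.
\end{definition}

A \emph{connecting arc} is an embedded arc in $\Sigma$ that joins two distinct punctures and contains no other puncture. The boundary of a thin disk around it is an essential curve, and we let the arc stand for this vertex of the curve graph. The idea of the next lemma is that of Jang \cite[Proposition~1.2]{Jan14}.

\begin{lemma}\label{lem:once}
Suppose that $g=0$. If a connecting arc $e$ crosses a meridian $m$ of $V^\pm$ at most once, then $d^\pm(e)\le1$.
\end{lemma}

\begin{proof}
We may assume that $e$ crosses $m$ exactly once. A disk $A\subset V^\pm-L$ bounded by $m$ cuts $V^\pm$ into two balls. Since $n\ge3$, one of them, $U$, contains at least two arcs of $L$. These arcs are trivial in $U$, because the usual outermost arc surgery makes the bridge disks disjoint from $A$. So some disk in $U-L$ separates one of them from the others. The set $A\cup(e\cap U)$ has a disk neighborhood in $\partial U$ with just one puncture, and we can isotope the boundary of the separating disk off this neighborhood. That boundary is then a meridian of $V^\pm$ disjoint from $e$.
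\end{proof}

\subsection{Goeritz groups}\label{sec:goeritz}

The \emph{Goeritz group} $\mathcal G(M,L;\Sigma)$ is the group of components of the group of orientation-preserving diffeomorphisms of $M$ that preserve both $V^+$ and $L$. It preserves each of the two sets of meridians. It is standard that restriction embeds it in the mapping class group of $\Sigma_L$; the reason is that bridge disks and meridian disks cut each side into a ball.

Two essential curves at distance at least $3$ cut $\Sigma$ into disks with at most one puncture. This has two standard consequences (the second is the Alexander method \cite[Section~2.3]{FM12}):
\begin{itemize}
\item for each $N$, only finitely many isotopy classes of curves have intersection number at most $N$ with both of them;
\item only finitely many mapping classes of $\Sigma_L$ fix both of their isotopy classes.
\end{itemize}

\subsection{Graphs in the bridge surface}

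For a graph or subsurface $X\subset\Sigma_L$, let $\rho(X)$ be the dimension of the image of $H_1(X)\to H_1(\Sigma_L)$. Attaching an arc to a connected graph raises $\rho$ by $0$ or $1$. The components of $\Sigma-X$ are the \emph{regions} of $X$.

\begin{lemma}\label{lem:rank}
Let $X\subset\Sigma_L$ be a finite connected graph.
\begin{enumerate}
\item If $\rho(X)\le4$, then some essential curve is disjoint from $X$.
\item Suppose that $\rho(X)\ge3$, and let $\delta$ be a curve or connecting arc that meets $X$ in a single arc or point. Then every neighborhood of $X$ contains an essential curve disjoint from $\delta$.
\item If $g=0$, then exactly $\rho(X)+1$ regions of $X$ contain punctures.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If every region were a disk with at most one puncture, $X$ would carry $H_1(\Sigma_L)$, contrary to \eqref{eq:five}. A region that is not a disk contains a nonseparating curve, since $X$ is connected. A disk with two or more punctures contains a connecting arc.

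(2) The set $\delta$ meets a thin regular neighborhood of $X$ in one properly embedded arc. Cutting along it leaves one or two pieces, and in either case some piece $F$ has $\rho(F)\ge2$. If a component of $\partial F$ is essential, we are done. Otherwise each bounds a disk with at most one puncture, which cannot contain $F$. Then $\Sigma$ is the union of $F$ and these disks, so any essential curve can be isotoped into $F$.

(3) The regions are disks, and their boundaries generate $H_1(X)$. Each boundary is homologous in $\Sigma_L$ to the sum of the small loops around the punctures in its region. The only relation among these small loops is that their total sum is zero.
\end{proof}

\section{Return arcs and wave surgery}\label{sec:waves}

Call two essential curves \emph{tight} if they are transverse and no simple closed curve made of one arc of each is null-homotopic in $\Sigma_L$. Distinct simple closed geodesics of a complete finite-area hyperbolic metric are tight, since their lifts meet at most once. In this section $\alpha$ is an arc of an essential curve $a^*$. Every curve whose return arcs we consider is tight with $a^*$ and misses $\partial\alpha$.

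\begin{definition}
A \emph{return arc} of a curve $b$ to $\alpha$ is a subarc $u\subset b$ with two distinct endpoints on $\alpha$ and with interior disjoint from $\alpha$. Its \emph{base} is the subarc of $\alpha$ between its endpoints, and its \emph{loop} is the union of $u$ and its base. The loop is never null-homotopic. If it is inessential, it bounds a once-punctured disk $D_u$, and we call $u$ a \emph{finger} around that puncture. A \emph{prong} of the finger is an arc in $D_u$ from the puncture to an interior point of the base, its \emph{foot}, which meets $\partial D_u$ only there.
\end{definition}

\begin{lemma}\label{lem:finger}
Let $u\subset b$ be a finger.
\begin{enumerate}
\item $D_u\cap\alpha$ is the base of $u$.
\item Another return arc of $b$ that shares an endpoint with $u$ is not a finger around the same puncture.
\item Given return arcs, of any curves, whose interiors are disjoint from each other and from $u$, there is a prong of $u$ that misses all of them.
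\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\alpha$ enters $\Int D_u$ at an endpoint of $u$. Continue along $a^*$. Being essential, $a^*$ must leave $D_u$, and it first reaches $\partial D_u$ again in $\Int u$. The arc so traced cuts $D_u$ into two disks, each bounded by an arc of $a^*$ and an arc of $b$. One of them has no puncture, contrary to tightness.

(2) Suppose that the other arc $v$ is a finger. At the common endpoint, $u$ and $v$ leave $\alpha$ on opposite sides. By (1), each leaves the disk of the other, so $D_u$ and $D_v$ have disjoint interiors.

(3) A given arc that enters $\Int D_u$ lies in $D_u$. By (1), its loop bounds a disk in $D_u$, which must contain the puncture. These disks are nested, and we take a prong in the smallest one.
\end{proof}

A \emph{return graph} is the union of $\alpha$ and some return arcs with disjoint interiors. A \emph{core} of it is either
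\begin{itemize}
\item an essential loop of one of its return arcs, or
\item a connecting arc made of prongs of two of its fingers, around distinct punctures, and the subarc of $\alpha$ between their feet.
\end{itemize}
A return graph $X$ has a core unless all its return arcs are fingers around one puncture. Hence it has a core if $\rho(X)\ge2$, or if it contains two consecutive return arcs of one curve. An essential curve that misses $X$ cannot enter the disk of a finger of $X$, so it misses every core of $X$.

The next lemma is essentially \cite[Proposition~2.1]{MM04}. We include the proof, since we need its precise form.

\begin{lemma}\label{lem:wave}
Let $a$ and $b$ be tight meridians of $V=V^\pm$. There are arcs $a\supset J_0\supset\dots\supset J_k$, an arc $w_0\subset a-b$ and arcs $w_1,\dots,w_k\subset b$ such that, with $w_{k+1}:=b$, the following hold for $0\le j\le k$.
\begin{enumerate}
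\item $J_j$ and $w_j$ meet only in their common endpoints, $m_j:=J_j\cup w_j$ is a meridian of $V$, and $m_0=a$.
\item Pushing $w_j$ an arbitrarily small distance off $b$ turns $m_j$ into a curve $m_j^*$ that meets $b$ exactly in $b\cap\Int J_j$. Here $m_0^*=a$.
\item $\Int w_{j+1}$ is disjoint from $\Int J_j$, and hence from $m_j^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_0$ be a short arc of $a-b$ and $J_0$ the complementary arc. Given $m_j$, stop if $b$ misses $\Int J_j$. Otherwise take transverse disks $A,A'\subset V-L$ bounded by $m_j^*$ and $b$, and remove their circles of intersection by innermost disk exchanges. An outermost arc cuts off a half-disk from $A'$ whose interior misses $A$. Let $w_{j+1}$ be the arc in which this half-disk meets $b$. Its endpoints bound an arc $J_{j+1}\subset\Int J_j$, and the curve $m_{j+1}$ bounds the union of the half-disk and a subdisk of $A$.

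By tightness, $m_{j+1}$ is not null-homotopic in $\Sigma_L$. Nor does it bound a once-punctured disk, since no sphere in $V$ meets $L$ exactly once. So it is a meridian. The half-disk lies on one side of $A$, so both ends of $w_{j+1}$ leave $a$ on the same side. Pushing $w_{j+1}$ toward the interior of $J_{j+1}$ therefore gives (2). The process ends because the number of points of $b\cap\Int J_j$ decreases.
\end{proof}

The following lemma tells us where to stop the surgery.

\begin{lemma}\label{lem:stop}
Let $a$ and $b$ be tight meridians of $V^\pm$ such that $a$ misses $\alpha$ and $b$ meets $\alpha$. Let $P\subset b-\alpha$ be a finite set, and call a return arc of $b$ \emph{clean} if it misses $P$. Let $t=2$ or $3$; if $t=3$, assume that $P=\emptyset$ or $g=0$. Then there are a return graph $X$, made of clean return arcs of $b$, and an essential curve $c$ disjoint from $X$ with $d^\pm(c)\le1$, such that either
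\begin{enumerate}
\item[(i)] $\rho(X)=t$, or
\item[(ii)] $\rho(X)<t$, and $X$ contains all return arcs lying in some component of $b-P$ that meets $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wave}, and let $X_j$ be the union of $\alpha$ and the clean return arcs contained in $w_j$. Take the first $j$ such that $\rho(X_j)\ge t$ or $w_j$ contains a component of $b-P$ that meets $\alpha$. Then $1\le j\le k+1$. Add the arcs of $X_j$ to $X_{j-1}$ one at a time, until $\rho$ reaches $t$ or they are used up. The resulting graph $X$ satisfies (i) or (ii).

Put $m=m_{j-1}$. Since $X$ misses $\Int J_{j-1}$, we have $m\cap X=w_{j-1}\cap X$. The arc $w_{j-1}$ contains at most one return arc that is not clean, because between two such arcs it would contain a component of $b-P$ meeting $\alpha$. All its clean return arcs lie in $X$. Each of its two end segments is part of a return arc, so it either lies in $X$ or meets $X$ only on $\alpha$. Hence $m\cap X$ has at most two components, and at most one if $P=\emptyset$.

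If $m$ misses $X$, take $c=m$. Otherwise $m-X$ consists of at most two arcs, and of at most one if $P=\emptyset$. If $t=2$ or $P=\emptyset$, it follows that $\rho(X\cup m)\le4$, and Lemma~\ref{lem:rank}(1) provides $c$.

In the remaining case $g=0$. At most four regions of $X$ contain punctures, by Lemma~\ref{lem:rank}(3), and $m$ cuts these disks into at most six pieces. There are at least six punctures. So either two lie in one piece, or there are exactly six pieces with one puncture each. In both cases some connecting arc misses $X$ and crosses $m$ at most once, and Lemma~\ref{lem:once} provides $c$.
\end{proof}

\section{Upper bounds for the distance}\label{sec:bounds}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:key}
Let $K\ge1$ and $N=K(200^{2K}+1)$. Let $a^+,b^+$ be meridians of $V^+$ and $a^-,b^-$ meridians of $V^-$, with $i(a^+,a^-)\le K$ and $i(b^+,b^-)\le K$. If one of $a^+,a^-$ has intersection number greater than $N$ with one of $b^+,b^-$, then $d(M,L;\Sigma)\le5$, and $d(M,L;\Sigma)\le4$ if $g=0$.
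\end{theorem}

Write $d=d(M,L;\Sigma)$. We may assume that $d\ge2$, and that the large intersection number involves $a^+$. Realize the four curves as geodesics, and put
\[
B=b^+\cup b^-,\qquad P=b^+\cap b^-.
\]
The components of $B-P$ are the \emph{edges}; there are at most $2K$ of them. A return arc is \emph{clean} if it lies in an edge. Thus a clean return arc of $b^-$ is disjoint from $b^+$, and vice versa.

Let $a^*$ be a parallel copy of $a^+$ that misses $a^+$ and $P$. Take it so close to $a^+$ that it is tight with $b^+$ and $b^-$ and meets $a^-$ in at most $K$ points. For an arc $\beta\subset a^*$, with endpoints off $B$, call the number $|\beta|$ of points of $\beta\cap B$ its \emph{weight}. More than $N$ points of $a^*$ lie on $B$, so some arc $\alpha_0\subset a^*$ misses $a^+\cup a^-$ and has weight at least $200^{2K}$. From here on, the two signs play symmetric roles. Note that if $b^\pm$ meets $\alpha_0$, then it differs from $a^\pm$, so these two curves are tight.

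\begin{lemma}\label{lem:arc}
There is an arc $\alpha\subset\alpha_0$ of weight $s\ge200$ with the following property: if an edge meets $\alpha$, then it meets every subarc of $\alpha$ of weight at least $s/30$ at least three times.
\end{lemma}

\begin{proof}
Let $\nu(\beta)$ be the number of edges that meet $\beta$. Among the arcs $\beta\subset\alpha_0$ with $|\beta|\ge200^{\nu(\beta)}$, which include $\alpha_0$, choose $\alpha$ with $\nu(\alpha)$ least. Since $|\alpha|\ge1$, we have $\nu(\alpha)\ge1$ and $s\ge200$. By minimality, a subarc of weight at least $s/200$ meets every edge that meets $\alpha$. A subarc of weight at least $s/30$ contains three disjoint such subarcs, because $3\lceil s/200\rceil\le s/30$.
\end{proof}

Fix this arc $\alpha$. We first prove the bound that holds in every genus.

\begin{lemma}\label{lem:five}
We have $d\le5$. If $b^+$ or $b^-$ misses $\alpha$, then $d\le3$.
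\end{lemma}

\begin{proof}
We may assume that $b^-$ meets $\alpha$. Apply Lemma~\ref{lem:stop} to $a^-$ and $b^-$, with the set $P$ and $t=2$, to obtain $X^-$ and $c^-$. Either $\rho(X^-)=2$ or, by Lemma~\ref{lem:arc}, $X^-$ contains two consecutive return arcs. So $X^-$ has a core $\gamma$. It misses $c^-$, and thus $d^-(\gamma)\le2$. If $b^+$ misses $\alpha$, then it misses $X^-$ and hence $\gamma$, so $d\le3$.

Otherwise apply Lemma~\ref{lem:stop} to $a^+$ and $b^+$, with the empty set in place of $P$ and $t=3$, to obtain $X^+$ and $c^+$. In case (ii) we have $X^+=\alpha\cup b^+$ and $\rho(X^+\cup X^-)\le2+2$. Some essential curve then misses both $b^+$ and $X^-$, so $d^+(\gamma)\le2$ and $d\le4$.

In case (i), $\rho(X^+)=3$. The return arcs of $X^-$ miss $b^+$. By Lemma~\ref{lem:finger}(3), the prongs of $\gamma$, if it has any, can be chosen to miss $b^+$ as well. Then $\gamma\cap X^+$ is a subarc of $\alpha$. Lemma~\ref{lem:rank}(2) gives an essential curve $\delta$ that misses $\gamma$ and lies so near $X^+$ that it misses $c^+$. The path $c^+,\delta,\gamma,c^-$ shows that $d\le1+3+1$.
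\end{proof}

For the rest of the section, suppose that $g=0$ and that both $b^+$ and $b^-$ meet $\alpha$. We save one step by using the fact that two transverse curves on a sphere cross an even number of times.

\begin{lemma}\label{lem:parity}
Let $\beta\subset\alpha$ have weight at least $s/2$. Then there are an arc $\beta'\subset\beta$ with $|\beta'|\ge|\beta|/2$ and an essential curve or connecting arc $\delta$ such that:
\begin{enumerate}
\item $d^+(\delta)\le1$;
\item $\delta$ meets the union of $\beta'$ and the clean return arcs of $b^-$ to $\beta'$ in a single subarc of $\beta'$.
\end{enumerate}
The same holds with the signs exchanged.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wave} to $a^+$ and $b^+$. Let $w_j$ be the first of the arcs $w_1,\dots,w_{k+1}$ that meets $\beta$ at least twice; it exists by Lemma~\ref{lem:arc}. Take a return arc $u\subset w_j$ to $\beta$. The meridian $m^*_{j-1}$ misses $u$ and crosses $\beta$ at most once. By parity, it misses the loop of $u$. If this loop is essential, let it be $\delta$ and put $\beta'=\beta$.

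Otherwise $u$ is a finger, and $m^*_{j-1}$ misses $D_u$. By Lemma~\ref{lem:finger}(3), choose a prong $p$ of $u$, with foot off $B$, that misses $b^+$ and all clean return arcs of $b^-$ to $\beta$. Then $p$ misses $J_{j-1}$ and $b^+$, so it misses $m_{j-1}$ and all the later meridians. The foot divides $\beta$ into two arcs, and we let $\beta'$ be one of greater weight. The clean return arcs to $\beta'$ are unions of clean return arcs to $\beta$, so $p$ also misses those of $b^-$.

Now repeat the argument with $\beta'$. Let $w_l$ be the first arc that meets $\beta'$ at least twice, so that $l\ge j$, and take a return arc $v\subset w_l$ to $\beta'$. As before, $m^*_{l-1}$ misses the loop of $v$. If this loop is essential, let it be $\delta$.

Otherwise $v$ is a finger, and $m^*_{l-1}$ misses $D_v$. So does $p$, since it misses $\partial D_v$ and its foot lies outside $D_v$ by Lemma~\ref{lem:finger}(1). Choose a prong of $v$ that misses the clean return arcs of $b^-$ to $\beta'$, and join it to $p$ along $\beta'$. The resulting connecting arc $\delta$ satisfies (2). It crosses $m^*_{l-1}$ at most once, so it satisfies (1) by Lemma~\ref{lem:once}.
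\end{proof}

\begin{lemma}\label{lem:four}
We have $d\le4$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:parity}, applied to $\alpha$, gives an arc $\beta_1$ and a vertex $\delta$ with $d^+(\delta)\le1$. Apply Lemma~\ref{lem:stop} to $a^-$, $b^-$ and the arc $\beta_1$, with the set $P$ and $t=3$, to obtain $X^-$ and $c^-$. If $\rho(X^-)=3$, then Lemma~\ref{lem:rank}(2) gives an essential curve near $X^-$ that misses both $\delta$ and $c^-$, and so $d\le4$. We may therefore assume that $X^-$ contains all return arcs to $\beta_1$ of some edge $E^-\subset b^-$ that meets $\beta_1$.

Repeat this with the signs exchanged, starting from $\beta_1$ in place of $\alpha$. Either $d\le4$, or we obtain
\begin{itemize}
\item an arc $\beta_2\subset\beta_1$ of weight at least $s/4$;
\item a return graph $X^+\subset\beta_2\cup b^+$ with $\rho(X^+)\le2$, which contains all return arcs to $\beta_2$ of some edge $E^+\subset b^+$ that meets $\beta_2$;
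\item an essential curve $c^+$ disjoint from $X^+$ with $d^+(c^+)\le1$.
\end{itemize}
It remains to find a vertex within distance one of both $c^+$ and $c^-$.

Let $R$ be the region of $X^+$ that contains $c^+$. It contains punctures, since it is a disk and $c^+$ is essential. We claim that at most two return arcs of $X^+$ lie on the frontier of $R$. Indeed, the graph dual to the return arcs of $X^+$ is a tree, because $\Sigma$ is a sphere. Each edge of this tree has punctures on both sides, because no loop is null-homotopic. Three arcs on the frontier of $R$ would thus give four regions with punctures, contrary to Lemma~\ref{lem:rank}(3).

Remove the endpoints of these frontier arcs from $\beta_2$. At most five intervals remain, and one of them, $I$, has weight at least $(s/4-4)/5\ge s/30$. By Lemma~\ref{lem:arc}, each of $E^+$ and $E^-$ meets $I$ at least three times. So $I$ contains a point $x^\pm\in E^\pm$ that is neither the first nor the last point of $E^\pm\cap\beta_2$ along $E^\pm$.

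On a given side of $I$, the region $R$ is adjacent to all of $I$ or to none of it, since no frontier arc ends in $I$. At $x^+$, return arcs of $X^+$ leave $I$ on both sides, and neither lies on the frontier of $R$. Hence $R$ is nowhere adjacent to $I$.

Let $Y$ be the union of $\beta_2$ and the two return arcs of $E^-$ to $\beta_2$ that end at $x^-$. These arcs miss $b^+$, so the interior of each lies in a single region of $X^+$. That region is adjacent to $I$, so it is not $R$. Therefore $c^+$ misses $Y$. Since $Y\subset X^-$, so does $c^-$. The two arcs are consecutive, so $Y$ has a core $\gamma$, and the path $c^+,\gamma,c^-$ shows that $d\le1+2+1$.
\end{proof}

Lemmas~\ref{lem:five} and~\ref{lem:four} together prove Theorem~\ref{thm:key}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the distance is at least $6$, or that $g=0$ and the distance is at least $5$. Fix meridians $a^\pm$ of $V^\pm$, put $K=i(a^+,a^-)$, and let $N$ be as in Theorem~\ref{thm:key}. For $\varphi\in\mathcal G(M,L;\Sigma)$, the curves $b^\pm=\varphi(a^\pm)$ are meridians of $V^\pm$ with $i(b^+,b^-)=K$. By Theorem~\ref{thm:key}, each of them has intersection number at most $N$ with both $a^+$ and $a^-$.

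The curves $a^+$ and $a^-$ are at distance at least $3$. By the facts in Section~\ref{sec:goeritz}, the pair $(a^+,a^-)$ therefore has a finite orbit and a finite stabilizer under $\mathcal G(M,L;\Sigma)$. Hence this group is finite.
\end{proof}

\begin{remark}
Under the same hypotheses, the argument shows that for every $K$ there are only finitely many pairs of meridians $b^+$ of $V^+$ and $b^-$ of $V^-$, up to isotopy, with $i(b^+,b^-)\le K$.
\end{remark}

\end{document}
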